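# Solution of the Bloch Wall Bethe Equations at All Densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Stieltjes equations solved by Shastry and Dhar are a low density degeneration of Bethe's equations for the Heisenberg ferromagnet. We determine, with proof, the asymptotic distribution of roots of the full Bethe equations for the lowest state of momentum $2\pi d$, at every density $0<d\le 1/2$. The Laguerre distribution of Shastry and Dhar is exact up to $d_*\approx0.2093$, and above $d_*$ no sequence of eigenstates has it. The roots then lie on two tails, a vertical core and an arc with a corner, all given explicitly. In the core they form a Bethe string with exponential accuracy. The curves are selected by an exact inequality for Baxter's polynomial, valid in every eigenstate of the ring.

## I. INTRODUCTION

Bethe's equations

$$
\left(\frac{u_l+i/2}{u_l-i/2}\right)^N=\prod_{m\ne l}\frac{u_l-u_m+i}{u_l-u_m-i},\qquad l=1,\dots,n, \tag{1}
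$$

describe the spin-1/2 ferromagnetic ring $H=\sum_{j=1}^N(1-P_{j,j+1})$, where $P_{jk}$ exchanges two spins. The lowest state at a given momentum was identified in [1,2] as a "Bloch wall", with a macroscopic number of complex roots. Put $z_l=2\pi u_l/N$ and $d=n/N$. Expanding the logarithm of Eq. (1) for large separations, with all Bethe integers equal to one, gives

$$
\frac1{z_l}=1+\frac2N\sum_{m\ne l}\frac1{z_l-z_m}. \tag{2}
$$

Up to a scale factor $\pi d$ in $z_l$, this is the generalized Stieltjes problem of Shastry and Dhar [3]. They solved it by the zeros of the Laguerre polynomial $L_n^{(-N-1)}(-Nz)$, and found the limiting curve of these zeros and the density along it. Rigorous and much finer asymptotics for these polynomials are available [4–6].

The step from Eq. (1) to Eq. (2) is uncontrolled, because neighbouring roots can approach the singular separation $i$. Sutherland [1] found a core of roots with this spacing at $d=1/2$, and Dhar and Shastry [2] estimated that it appears near $d=1/4$. The continuum equations were later recast in terms of spectral curves [7]. A spectral curve does not by itself say which of the possible cuts the roots occupy, and a stability criterion was proposed in [8]. The most complete picture is due to Bargheer, Beisert and Gromov [9] (see also [10]). From continuum arguments and numerical solutions they concluded that a "condensate" and a closed loop form once the spacing at the real axis reaches $i$. Here we prove this picture for the actual lowest states, and derive the rule that selects the curves.

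Write $z=x+iy$, $c=1-2d$, $s=\sqrt{1-c^2}$, and

$$
r=\sqrt{z^2-2cz+1},\qquad \rho=\frac rz,\qquad 
\Phi=\operatorname{Re}r-c\log\frac{|z-c+r|}{s}-\log\frac{|1-cz+r|}{s|z|}. \tag{3}
$$

The square root is cut along the chord joining $c\pm is$, and $r\sim z$ at infinity. Then $\Phi_x-i\Phi_y=\rho$ and $\Phi(c\pm is)=0$. Also $\Phi$ is even in $y$, and changes sign with $r$. Let

$$
D=\{x>c,\ \operatorname{Re}(1/z)>c\},\qquad C_1=\{z\in D:\Phi(z)=0\}.
$$

The arc $C_1$ with the measure $|\rho\,dz|/2\pi$ is the Laguerre distribution of [3,6], normalized to mass $d$. Finally put

$$
x_f=\frac1{2c},\qquad a=c\log\frac sc+\operatorname{artanh}c. \tag{4}
$$

The equation $a=x_f$ has just one root $c_*$ in $(0,1/\sqrt2)$, and we set $d_*=(1-c_*)/2\approx0.2093$.

An eigenstate will always mean a joint eigenstate of the transfer matrices. Its roots are the zeros of its Baxter polynomial (Sec. II), and $\mu_N=N^{-1}\sum_l\delta_{z_l}$.

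**Theorem.** *Let $0<d\le1/2$. Consider eigenstates with momenta $p_N\to2\pi d$ and energies satisfying $\limsup NE_N\le4\pi^2d(1-d)$. The lowest states at these momenta satisfy this condition. Then $n/N\to d$, $NE_N\to4\pi^2d(1-d)$, and $\mu_N$ converges weakly to the following measure $\mu$.*

*(i) For $d\le d_*$, $\mu$ is the Laguerre distribution.*

*(ii) For $d_*<d<1/2$, $\mu$ has three parts:*

- *two tails $C_1\cap\{x\le a\}$, carrying $|\rho\,dz|/2\pi$;*
- *a core, the segment of the line $x=a$ that joins the tails, carrying $|dz|/2\pi$;*
- *the arc $\{z\in D:\Phi(z)=x-a,\ a\le x\le x_f\}$, carrying $|(\rho-1)\,dz|/2\pi$.*

*(iii) For $d=1/2$, $\mu$ lies on the imaginary axis. Its density is $1/2\pi$ on the core $|y|\le1$, and $(1-\sqrt{1-y^{-2}})/2\pi$ for $|y|>1$.*

*(iv) For $d>d_*$, each nonreal interior point of the core has a fixed neighbourhood in which, for large $N$, the roots form a single string: $u_{l+1}-u_l=i+O(e^{-\epsilon N})$ with $\epsilon>0$.*

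*Moreover, for $d>d_*$ no sequence of eigenstates, of any energy, has the Laguerre distribution as its limit.*

The energy formula was proposed in [2], and the density in (iii) in [1].

Section II finds the limit of the transfer matrix. Section III gives two constraints obeyed by the roots of arbitrary eigenstates, and Sec. IV shows that they determine $\mu$. We conclude in Sec. V. Appendix A contains an energy estimate, and Appendix B proves (iv).

## II. THE TRANSFER MATRIX

We use the following standard facts [11]. The operators

$$
\mathbf T(u)=\operatorname{tr}_0\prod_{j=1}^N\left(u-\tfrac i2+iP_{0j}\right)
$$

commute with each other, with $H$ and with the total spin, and $\mathbf T(u)^\dagger=\mathbf T(\bar u)$. An eigenvalue $T(u)$ is thus a real polynomial. The operator $i^{-N}\mathbf T(i/2)$ is the lattice shift, and its eigenvalue $e^{ip}$ defines the momentum.

Mukhin, Tarasov and Varchenko [12] proved that for every eigenstate, of total spin $S$, Baxter's equation

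$$
T(u)Q(u)=(u+\tfrac i2)^NQ(u-i)+(u-\tfrac i2)^NQ(u+i) \tag{5}
$$

has polynomial solutions of degrees $n=N/2-S$ and $N-n+1$. The monic solution $Q$ of degree $n$ is unique, hence real. Its zeros $u_l$ satisfy Eq. (1) with the denominators cleared.

The matrix $u+iP_{0j}$ is normal with eigenvalues $u\pm i$, and $\operatorname{tr}_0$ at most doubles a norm. Therefore

$$
|T(u+\tfrac i2)|\le2|u+i|^N\qquad(\operatorname{Im}u\ge0). \tag{6}
$$

Put $h=2\pi/N$, $z=hu$, $w=1/z$ and $t_N(w)=T(u)/u^N$. Since $|T(u)|\le2(|u|+3/2)^N$, the polynomials $t_N$ form a normal family. By Eq. (6) and reality, each limit $t$ is a real entire function with

$$
|t(w)|\le2e^{\pi|\operatorname{Im}w|}. \tag{7}
$$

Expanding Eq. (5) at large $u$ gives

$$
t_N(w)=2+\left[\tfrac34N-S(S+1)\right]h^2w^2+O(w^3). \tag{8}
$$

The trial state $(\sum_je^{\pm ihj}S_j^-)^m|\!\uparrow\cdots\uparrow\rangle$ of [2] has momentum $mh$ for the appropriate sign. Its mean energy is $2m(N-m)(1-\cos h)/(N-1)$. So the lowest states do satisfy the hypothesis of the theorem. We now show that this hypothesis forces

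$$
t_N(w)\to\hat t(w)=-2\cos\pi\rho,\qquad \rho^2=(w-c)^2+s^2. \tag{9}
$$

Take a subsequence with $t_N\to t$ and $NE_N\to\mathcal E\le\mathcal E_0=\pi^2s^2$. Appendix A shows that, as $v\to+\infty$,

$$
t(-iv)=e^{2\pi id+\pi v}[1-\eta(v)],\qquad \eta=O(v^{-1/2}),\qquad \operatorname{Re}\eta\le\frac{\mathcal E}{2\pi v}+O(v^{-2}). \tag{10}
$$

Direct expansion shows that $\hat t$ has the same form, with $\mathcal E_0/2\pi v+O(v^{-2})$ in place of $\eta$.

We compare the two functions by interpolating at the extrema of $\hat t$, as in Boas's proof of Bernstein's inequality [13]. The function

$$
R(w)=\frac{\rho\,[t(w)-\hat t(w)]}{w\sin\pi\rho}
$$

is even in $\rho$, hence meromorphic, and it is real on the real axis. Its possible poles are the real points $\omega=c\pm\sqrt{k^2-s^2}$, $k=1,2,\dots$, one of which is $0$. At $\omega\ne0$ the residue is

$$
m_\omega=\frac{k^2\,[2+(-1)^kt(\omega)]}{\pi\,\omega(\omega-c)}\ge0,
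$$

by Eq. (7). At the origin $t-\hat t=O(w^2)$. So there is no pole there if $c>0$, and there is at most a simple pole with residue $-t''(0)/\pi\ge0$ if $c=0$.

By Eq. (7), $R$ is uniformly bounded on the boundaries of the squares with centre $c$ and large half-side $K+1/2$, $K$ an integer. Integrating $R(w)/(w^2+v^2)$ around them gives

$$
\sum_\omega\frac{m_\omega v^2}{v^2+\omega^2}=v\operatorname{Im}R(-iv).
$$

Now $R=-2(\rho/w)\cot(\pi\rho)\,(t/\hat t-1)$, and at $w=-iv$ the prefactor of $t/\hat t-1$ is $-2i+O(1/v)$. Equation (10) then yields

$$
0\le\pi\sum_\omega m_\omega\le\mathcal E-\mathcal E_0 .
$$

Hence $\mathcal E=\mathcal E_0$ and all residues vanish. Thus $R$ is entire and bounded, and $R(-iv)\to0$, so $R=0$. This proves Eq. (9). Comparing the $w^2$ terms of Eqs. (8) and (9) gives $S/N\to c/2$, that is, $n/N\to d$.

## III. EXACT CONSTRAINTS ON THE ROOTS

In this section the eigenstates are arbitrary. We pass to a subsequence along which $t_N\to t$ and $\mu_N\to\mu$ vaguely. Define the Green's function and the potential

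$$
G_N(z)=\int\frac{d\mu_N(\zeta)}{z-\zeta},\qquad 
V_N(z)=2\int\left(\log|z-\zeta|-\log^+|\zeta|\right)d\mu_N(\zeta)-\log|z|,
$$

and define $G$ and $V$ from $\mu$ in the same way. Both kernels vanish as $\zeta\to\infty$. The following standard properties therefore hold:

- $G_N\to G$ and $V_N\to V$ in $L^1_{\rm loc}$, and almost everywhere along a further subsequence.
- $\limsup V_N(z^{(N)})\le V(z)$ whenever $z^{(N)}\to z\ne0$.
- Means of $V_N$ over convergent line segments converge to the mean of $V$, since the kernel averaged over a segment is continuous.

Further, $V$ is even in $y$ and subharmonic away from $0$, and

$$
\mu=\frac1{4\pi}\Delta(V+\log|z|),\qquad V(z)\le2\mu(\mathbb C)\log(1+|z|)-\log|z|. \tag{11}
$$

Off the vertical lines through the roots,

$$
\frac{Q(u\pm i)}{Q(u)}=\exp\left[\pm2\pi i\int_0^1G_N(z\pm i\sigma h)\,d\sigma\right].
$$

The integrals tend to $G$ in $L^1_{\rm loc}$. Dividing Eq. (5) by $u^NQ(u)$, we obtain almost everywhere

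$$
t(1/z)=2\cos\pi F(z),\qquad F=V_x-iV_y=2G-1/z. \tag{12}
$$

This is the spectral curve of [7,9], reached by a compactness argument of the kind used in [14].

Let $\gamma(z)=\pi^{-1}|\operatorname{Im}\arccos(t(1/z)/2)|$, which is continuous away from $0$. Equation (12) gives $|V_y|=\gamma$ almost everywhere. Locally, then, $V$ differs by $O(\delta)$ from its mean over a vertical segment of length $\delta$. This holds almost everywhere, and hence everywhere, since $V$ is the limit of its means over small discs. The segment means are continuous, so $V$ is continuous away from $0$. Consequently $V_N\le V+o(1)$ uniformly on compact sets avoiding $0$.

Equation (12) leaves infinitely many branches for $F$. Two rules choose among them.

**The vertical rule.** *Suppose that $\gamma>0$ in the interior of the segment from $x+iy_1$ to $x+iy_2$, and that the segment avoids $0$. Then for $y_1\le y\le y_2$,*

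$$
V(x+iy)=\max\left\{V(x+iy_1)-\int_{y_1}^y\gamma,\ \ V(x+iy_2)-\int_y^{y_2}\gamma\right\}, \tag{13}
$$

*the integrals being taken along the segment.*

By continuity we may assume that $\gamma>0$ near the closed segment. There put $\psi(z)=\text{const}\cdot Q(z/h)\,z^{-N/2}$, normalized so that $|\psi|=e^{NV_N/2}$. At the points $z+ikh$, $0\le k\le K+1$, Eq. (5) reads

$$
\tau_k\psi_k=\alpha_k\psi_{k-1}+\alpha_k'\psi_{k+1}.
$$

Here $\tau_k$ is the value of $t_N$, and $\alpha_k,\alpha_k'\to1$ uniformly. Let $\lambda(z)$ be the root of $\lambda+1/\lambda=t$ with $|\lambda|<1$. Define

$$
\lambda_{k-1}=\frac{\alpha_k}{\tau_k-\alpha_k'\lambda_k},\qquad \lambda_k'=\frac{\alpha_k'}{\tau_k-\alpha_k\lambda_{k-1}'},
$$

starting from $\lambda_K=\lambda(z+iKh)$ and $\lambda_0'=\lambda(z)$. The map $\xi\mapsto1/(t-\xi)$ fixes $\lambda$ with derivative $\lambda^2$, so it contracts a small disc about $\lambda$. Hence both sequences equal $\lambda(z+ikh)+o(1)$ uniformly.

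The combinations $e_k=\psi_{k+1}-\lambda_k\psi_k$ and $e_k'=\psi_k-\lambda_k'\psi_{k+1}$ satisfy

$$
e_{k-1}=(\alpha_k'/\alpha_k)\lambda_{k-1}e_k,\qquad e_k'=(\alpha_k/\alpha_k')\lambda_k'e_{k-1}'.
$$

So for some fixed $\theta<1$,

$$
|e_k|\le\theta^{K-k}|e_K|,\qquad|e_k'|\le\theta^k|e_0'|. \tag{14}
$$

Since $(1-\lambda_k\lambda_k')\psi_k=e_k'+\lambda_k'e_k$, every $|\psi_k|$ is at most a constant times the largest of $|\psi_0|,|\psi_1|,|\psi_K|,|\psi_{K+1}|$.

In the limit, $V$ on any vertical subsegment is at most the larger of its two end values. It is therefore first nonincreasing and then nondecreasing in $y$. With $|V_y|=\gamma$ this gives Eq. (13) for almost every $x$, and for all $x$ by continuity.

**The horizontal rule.** *The functions $V(x)$ and $V(-x)$ are nonincreasing for $x>0$.*

Consider

$$
\varphi(u)=\frac{Q(u+i/2)\,Q(u-i/2)}{u^N},
$$

a combination familiar from the construction of the second Baxter solution [15]. For $u>0$ it equals $|Q(u+i/2)|^2/u^N$. Evaluate Eq. (5) at $u+i/2$ and multiply by $Q(u+i/2)/[u(u+i)]^N$. This gives

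$$
\varphi(u)+\varphi(u+i)=\frac{T(u+i/2)}{(u+i)^N}\,\frac{Q(u+i/2)^2}{u^N}.
$$

By Eq. (6), the right side has modulus at most $2\varphi(u)$ for $u>0$. Taking real parts, we find that every eigenstate of every ring satisfies

$$
\varphi(u+i)+\varphi(u-i)\le2\varphi(u)\qquad(u>0). \tag{15}
$$

The real function $\Lambda(u)=\int_{-1}^1(1-|\sigma|)\varphi(u+i\sigma)\,d\sigma$ has

$$
\Lambda''(u)=2\varphi(u)-\varphi(u+i)-\varphi(u-i)\ge0 .
$$

It is bounded as $u\to\infty$, because $2n\le N$. Hence $\Lambda$ is nonincreasing.

To undo the averaging, fix $x_*>0$, and let $u_*=x_*/h$ and $B=\max_{|\sigma|\le1}|\varphi(u_*+i\sigma)|$. Shifting the contour for each $\sigma$ gives

$$
\int_{u_*}^\infty\Lambda\,e^{-hu}du=\left[\int_{-1}^1(1-|\sigma|)\cos h\sigma\,d\sigma\right]\int_{u_*}^\infty\varphi\,e^{-hu}du+O(B).
$$

The bracket tends to $1$, and the left side is at most $B/h$. Thus

$$
\int_{u_*}^\infty\varphi\,e^{-hu}du\le CNB. \tag{16}
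$$

Up to a constant depending on $N$ and an error $o(1)$, the function $N^{-1}\log|\varphi(z/h)|$ is the average of $V_N(z\pm ih/2)$. With this constant removed, $N^{-1}\log B\le V(x_*)+o(1)$. Apply Jensen's inequality to Eq. (16) on any bounded interval to the right of $x_*$. It shows that the mean of $V$ over that interval is at most $V(x_*)$. The rule for $V(x)$ follows by continuity. The same proof with $(-1)^N\varphi(-u)$ gives the rule for $V(-x)$.

## IV. ASYMPTOTIC DISTRIBUTION OF ROOTS

We return to the states of the theorem. Now $t=\hat t$ and $\mu(\mathbb C)\le d$, and Eq. (12) becomes

$$
F\in\pm\rho+1+2\mathbb Z,\qquad\gamma=|\operatorname{Im}\rho|. \tag{17}
$$

The Green's function of the Stieltjes problem uses only the branches $F=-1\pm\rho$.

Let first $d<1/2$. The domain $D$ is bounded by the chord and by a circular arc $\Sigma$ from $c-is$ through $1/c$ to $c+is$. Since $\rho^2=(1/z-c)^2+s^2$, $\gamma$ vanishes exactly on the real axis and on $\Sigma$. In the upper half plane,

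$$
\Phi_y=-\gamma\ \text{ outside }\bar D,\qquad\Phi_y=+\gamma\ \text{ in }D. \tag{18}
$$

The first sign follows from $\rho=1-c/z+O(z^{-2})$. The second holds because $\rho$ is positive and decreasing on $(c,1/c)$. In particular, $\Phi$ is increasing and concave on that interval, and $\Phi(c+)<0$.

**Outside $D$.** By Eq. (11), $V\le-c\log|z|+O(1)$ at infinity. Take a point of the upper half plane outside $\bar D$. We have $\gamma>0$ on the whole vertical ray above it, and Eq. (13) with $y_2\to\infty$ gives $V_y=-\gamma$ there.

So $V+x-\Phi$ depends only on $x$ in this region. It is subharmonic, hence convex on the whole line. It is bounded above, since $\Phi-x=-c\log|z|+O(1)$ at infinity. It is therefore constant. Dropping this constant,

$$
V=\Phi-x\qquad\text{outside }D, \tag{19}
$$

with boundary values from the left on the chord. It follows that $\mu$ has the full mass $d$. Since $r(0)=-1$, there is no atom at $0$, and $\mu$ is supported in $\bar D$.

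**Inside $D$.** Apply Eq. (13) between the real axis and $\Sigma$. By Eqs. (18) and (19),

$$
V(z)+x=\max\{\Phi(z),\,2\beta(x)-\Phi(z)\},\qquad 2\beta(x)=V(x)+x+\Phi(x). \tag{20}
$$

The continuous function $\beta$ satisfies $\beta\ge\Phi$ on $(c,1/c)$, with equality at $1/c$. Because $\Phi$ changes sign across the chord, $\beta(c+)=0>\Phi(c+)$.

Near a real point where $\beta>\Phi$ we have $V=2\beta(x)-\Phi-x$. Subharmonicity makes $\beta$ convex there. Also $F=2\beta'-\rho-1$, and $\rho$ is not real just off the axis, so Eq. (17) forces $\beta'$ to be an integer almost everywhere. The same formula for $V$ holds just to the left of $c$, with $\beta=0$ and $\Phi$ continued through the chord. Hence $\beta'(c+)\ge0$.

The difference $\beta-\Phi$ is convex wherever it is positive. So it cannot be positive on an interval and vanish at both ends. The set where $\beta>\Phi$ is therefore a single interval $(c,b)$. On it $\beta$ is convex and piecewise linear, with nonnegative integer slopes, and

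$$
\beta(b)=\Phi(b),\qquad\beta'(b-)\le\rho(b). \tag{21}
$$

Now the horizontal rule enters. For $x>b$ we have $V'(x)=\rho(x)-1$, so $\rho(b)\le1$. Since $\rho^2-1=(1-2cx)/x^2$, this says that $b\ge x_f$. By Eq. (21), only the slopes $0$ and $1$ can occur. Let $x_0$ be the zero of $\Phi$ on $(c,\infty)$, where $C_1$ crosses the axis. There are two cases.

(A) The slope $1$ does not occur. Then $\beta=0$ on $(c,b)$, and $b=x_0\ge x_f$.

(B) The slope $1$ occurs. Then $\rho(b)=1$, so $b=x_f$. On $(c,b)$ we have $\beta=\max(0,x-a')$, where $x_f-a'=\Phi(x_f)>0$. In particular $x_0<x_f$.

The sign of $x_0-x_f$ decides between the cases, so $V$ is determined.

To find this sign, note that $x_f\le c<x_0$ when $c\ge1/\sqrt2$. For $c<1/\sqrt2$ we have $r(x_f)=x_f$, and Eq. (3) gives

$$
\Phi(x_f)=x_f-a,\qquad\frac{d}{dc}(x_f-a)=-\frac1{2c^2}-\log\frac sc<0 .
$$

Thus $a'=a$, and $a>c$ by Eq. (4). The difference $x_f-a$ falls from $+\infty$ at $c=0$ to $1/\sqrt2-\log(1+\sqrt2)<0$ at $c=1/\sqrt2$. This proves that $c_*$ is unique, and that case (B) holds exactly when $d>d_*$.

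**Density of roots.** For $x\ge b$, Eq. (20) reduces to $V=\Phi-x$. For $c<x<b$ we have $\Phi<\beta$ on the real axis, and we claim that $\Phi>\beta$ on $\Sigma$.

Along $\Sigma$ the function $\rho$ is real, and $d\Phi/dx=\rho\in(0,1)$. So $\Phi>0$ there. In case (B), moreover, $\Phi-(x-a)$ decreases along $\Sigma$ and is still positive at $x=x_f$, by Eq. (18). This proves the claim.

By Eq. (18), the equation $\Phi(z)=\beta(x)$ therefore has exactly one solution with $y>0$ in $D$ for each $c<x<b$. Across this curve and its mirror image, the gradient of $V$ jumps by $2|\rho-\beta'|$ in magnitude. Equation (11) gives the measure $|(\rho-\beta')\,dz|/2\pi$ on them.

In case (B), $V_x$ also jumps by $2$ across the segment $x=a$ between the two curves. This gives the core, with measure $|dz|/2\pi$. Elsewhere $V$ is harmonic, and it is continuous at the junctions and end points, so they carry no mass. These are the measures (i) and (ii). The arc in (ii) has a corner at $x_f$, which is a saddle point of $\Phi-x$.

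**Half filling.** For $d=1/2$, $D$ is the right half plane. We have $\Phi_y=\gamma>0$ in the first quadrant, and $\Phi-x\to0$ at infinity in $D$.

Since $\gamma=O(|z|^{-2})$, the potential $V(x+iy)$ has a limit as $y\to\infty$, uniformly in $x$. This limit is convex on the whole line, and is bounded above by Eq. (11). It is thus a constant, which we drop. Equation (13) with $y_1=0$ and $y_2\to\infty$ again gives Eq. (20), now with $\Phi(x)\le\beta(x)\le x$.

On the positive axis $\Phi(x)-x$ increases strictly to $0$, while $V(x)\ge\Phi(x)-x$ is nonincreasing. Therefore $V(x)\ge0>\Phi(x)-x$. So $\beta>\Phi$ everywhere, and $\beta$ is convex. The function $\beta-x$ is convex and nonpositive on a half line and tends to $0$ at infinity, so it vanishes.

Thus $V=x-\Phi$ in the right half plane, and the reflected argument gives $V(-\bar z)=V(z)$. The jump of $V_x$ across the imaginary axis is $2(1-\operatorname{Re}\rho)$. This gives the measure (iii). Its mass is $1/2$, so no mass is left for the origin.

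In all cases every vague limit point of $\mu_N$ is the same measure, and its mass is $d=\lim n/N$. The whole sequence therefore converges weakly.

Finally, up to a constant, the Laguerre distribution has the potential $|\Phi|-x$ in $D$ and $\Phi-x$ outside, as Eq. (11) shows. For $d>d_*$ this potential increases on the nonempty interval $(x_0,x_f)$, where $x_f=\infty$ at $d=1/2$. The horizontal rule holds for all eigenstates, so this distribution is not the limit of any sequence of them.

## V. CONCLUSIONS

We have found the limiting distribution of the Bethe roots of the lowest states of the ferromagnetic ring at every nonzero momentum. Negative momenta follow by reflection. The Laguerre distribution, derived from the low density equations, is exact on the whole range $d\le d_*$. Beyond it, the inequality (15) forces a core to appear at the position (4), together with an arc through $x_f$.

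The two rules of Sec. III hold for arbitrary eigenstates and so constrain every multicut solution. We have shown that they determine the distribution only for the Bloch wall. Away from the core our result is one of weak convergence, and does not exclude $o(N)$ roots elsewhere.

## APPENDIX A

Here we prove Eq. (10). Let $\Psi$ be the normalized eigenstate and $\langle\cdot\rangle$ the expectation in it. For $\ell>0$ put $\varepsilon=\ell/N$ and

$$
\Xi_N(\ell)=\Big\langle\operatorname{tr}_0\prod_{j=1}^N(1+\varepsilon P_{0j})\Big\rangle=(i/\varepsilon)^{-N}\,T(i/2+i/\varepsilon).
$$

Then $\Xi_N$ converges, together with its derivative, to $\Xi(\ell)=e^{\ell/2}t(-i\ell/2\pi)$.

By translation invariance, the $N$ terms obtained on differentiating the product have equal expectations. Hence

$$
\Xi_N'=\Big\langle\prod_{j=2}^N(1+\varepsilon P_{1j})\Big\rangle .
$$

Write $1+\varepsilon P_{1j}=(\varepsilon+P_{1j})P_{1j}$ and move the last factors to the right. Their product $P_{12}\cdots P_{1N}$ is the shift, so

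$$
\Xi_N'=e^{ip_N}(1+\varepsilon)^{N-1}\langle K_1\cdots K_{N-1}\rangle,\qquad K_j=\frac{\varepsilon+P_{j,j+1}}{1+\varepsilon}.
$$

We estimate this product by a telescoping argument, as in quantum union bounds [16]. Let $\Pi_j=(1-P_{j,j+1})/2$. The operator $K_j$ equals $1$ on the kernel of $\Pi_j$, and $q=(\varepsilon-1)/(\varepsilon+1)$ on its range. For any vector $\xi$,

$$
\begin{aligned}
\|K_j\xi-2\Psi\|^2-\|\xi-2\Psi\|^2&=-(1-q^2)\|\Pi_j\xi\|^2+4(1-q)\operatorname{Re}\langle\Pi_j\Psi,\Pi_j\xi\rangle\\
&\le\frac4\varepsilon\|\Pi_j\Psi\|^2 .
\end{aligned}
$$

Apply the factors successively to $\Psi$, and use $\sum_j\|\Pi_j\Psi\|^2\le E_N/2$. With $\langle K_1\cdots K_{N-1}\rangle=1-\kappa_N$, projection on $\Psi$ gives

$$
|1+\kappa_N|^2\le1+2NE_N/\ell .
$$

The $K_j$ are contractions, so $\operatorname{Re}\kappa_N\ge0$ and $|\kappa_N|\le2$. In the limit,

$$
\Xi'(\ell)=e^{2\pi id+\ell}[1-\kappa(\ell)],\qquad\operatorname{Re}\kappa\le\mathcal E/\ell,\qquad|\kappa|^2\le\min(4,\,2\mathcal E/\ell).
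$$

Integrating from $\Xi(0)=2$, we obtain $\Xi=e^{2\pi id+\ell}(1-\eta)$, with

$$
\eta=\int_0^\ell e^{\sigma-\ell}\kappa(\sigma)\,d\sigma+O(e^{-\ell}).
$$

Setting $\ell=2\pi v$ gives Eq. (10).

## APPENDIX B

Here we prove (iv). By symmetry, take an interior point $z_0=a+iy_0$ of the core with $y_0>0$, where $a=0$ if $d=1/2$. Near $z_0$ we have $\gamma>0$ and $V_y=-\gamma$, and $\mu$ is the measure $dy/2\pi$ on the line $x=a$. Rescale $\psi$ so that $V(z_0)=0$.

Use Eq. (14) with $Kh$ tending to a small positive constant. The quantity $\lambda_0=\lambda_0(z)$ is analytic, and is bounded away from zero near $z_0$. Since $V$ decreases upwards, there are $\epsilon>0$ and a fixed disc about $z_0$ on which, for large $N$,

$$
|\psi(z+ih)-\lambda_0(z)\psi(z)|\le e^{-4\epsilon N}. \tag{22}
$$

We next find lines on which $\psi$ is not small. Take a small $\delta>0$ and work in the disc $|z-z_0|\le3\delta$. The roots with $|z_l-z_0|\ge4\delta$, together with the term $-\log|z|$, give a part of $V_N$ that converges uniformly. Its limit is uniformly small when $\delta$ is small.

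The remaining roots number $O(\delta N)$. For these we use $|z-z_l|\ge|x-\operatorname{Re}z_l|$, and the fact that the mean of $\log|x-\xi|$ over any interval of length $\delta$ is at least $\log(\delta/2e)$. Every such interval therefore contains an $x$ for which these roots contribute at least $-C\delta\log(1/\delta)$ along the whole vertical line. The same holds for horizontal lines. For small $\delta$ we can thus choose

$$
x_1\in[a-2\delta,a-\delta],\qquad x_2\in[a+\delta,a+2\delta],\qquad y_1\in[y_0-2\delta,y_0-\delta],
$$

so that $|\psi|\ge e^{-\epsilon N}$ on the three corresponding lines within the disc.

Consider the cells $[x_1,x_2]\times[y_1+kh,\,y_1+(k+1)h]$ lying below the height $y_0+2\delta$. By Eq. (22), each step upwards from the line $y=y_1$ lowers $|\psi|$ by at most a fixed factor, as long as $|\psi|\ge e^{-2\epsilon N}$. There are at most $4\delta/h$ steps. For small $\delta$ it follows that $|\psi|\ge e^{-2\epsilon N}$ on the boundary of every cell.

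By Eq. (22) and Rouché's theorem, consecutive cells contain the same number of roots. Weak convergence shows that a stack of cells of total height $Y$ contains $(1+o(1))Y/h$ roots. So each cell contains exactly one root, $\zeta_k$.

Finally apply the maximum principle to $(z-\zeta_{k+1})/\psi(z)$ in the cell of $\zeta_{k+1}$, and evaluate at $\zeta_k+ih$. By Eq. (22),

$$
|\zeta_k+ih-\zeta_{k+1}|\le e^{2\epsilon N}\,|\psi(\zeta_k+ih)|\le e^{-2\epsilon N}.
$$

Dividing by $h$ proves (iv).
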